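\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Gm}{\mathbb{G}_{\mathbf{m}}}
\newcommand{\sHom}{\mathcal{H}\hspace{-1pt}\mathit{om}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\rcap}{{\stackrel{_R}{\cap}}}
\newcommand{\Dfg}{\cD^{\mathrm{fg}}_{\mathrm{gr}}}
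\newcommand{\Dplus}{\cD^{+,\mathrm{fg}}_{\mathrm{gr}}}
\newcommand{\Dlf}{\cD^{\mathrm{lf}}_{\mathrm{gr}}}
\newcommand{\Dc}{\cD^{\mathrm{c}}}

\begin{document}

\begin{abstract}
We give a short proof of the linear Koszul duality of Mirkovi\'c and Riche,
which relates $\Gm$-equivariant coherent dg-sheaves on
$F_1\,\rcap_E\,F_2$ and on $F_1^\perp\,\rcap_{E^*}\,F_2^\perp$. Both categories
are described by graded modules over the Clifford algebra of
$F_1^\perp\oplus F_2$, and in this description the equivalence takes a vector
bundle to its dual.
\end{abstract}

\title{Linear Koszul duality through a Clifford algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

\subsection{}

Koszul duality exchanges symmetric and exterior algebras. Mirkovi\'c and Riche
found a geometric form of it which performs two such exchanges at once. Let
$F_1,F_2$ be subbundles of a vector bundle $E$ on a noetherian, integral,
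separated, regular scheme $X$. The main result of \cite{MR1} is a contravariant
equivalence
\[
\Dc_{\Gm}(F_1\,\rcap_E\,F_2)\ \xrightarrow{\sim}\
\Dc_{\Gm}(F_1^\perp\,\rcap_{E^*}\,F_2^\perp)
\]
between derived categories of $\Gm$-equivariant coherent dg-sheaves.
Algebraically, one has a morphism of vector bundles $f:\cV\to\cW$, and one
compares dg-modules over the dg-algebras
\[
\cT=\rS(\cW)\otimes\Lambda(\cV)\qquad\text{and}\qquad
\cR=\rS(\cV^\vee)\otimes\Lambda(\cW^\vee),
\]
whose differentials come from $f$ and $-f^\vee$.

The idea of the present proof is to stop halfway. If we exchange $\rS(\cW)$ for
$\Lambda(\cW^\vee)$ and leave $\Lambda(\cV)$ alone, the differential
$dv=f(v)$ becomes a relation $v\lambda+\lambda v=\lambda(f(v))$. So $\cT$ is
replaced by a Clifford algebra $\cC$ on $\cV\oplus\cW^\vee$. This algebra has
finite rank over $\cO_X$ and no differential, and $\cV$ and $\cW^\vee$ play the
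same role in it. Starting from $\cR$ we arrive at the opposite algebra, and it
only remains to dualize vector bundles.

\subsection{}

The paper is arranged as follows. Section 1 contains conventions and a form of
Nakayama's lemma. In section 2 we pass from $\cT$ to $\cC$. The functors come
from a bimodule, hence are adjoint, and the two lemmas which show that they are
equivalences do not involve $\cV$ or $f$. In section 3 we resolve $\cC$-modules
by vector bundles and dualize. Section 4 gives the geometric statement (Theorem
\ref{thm:main}) and its equivariant version, and checks that our functor is the
one of \cite{MR1}. There is no restriction on the characteristic.

\subsection{}

The simplest earlier proof known to us is the second one by Mirkovi\'c and
Riche \cite[\S1]{MR2}, which uses ideas of Positselski \cite{Po}; see
\cite{MR3} and \cite{Hi} for extensions. We borrow from it the plan of
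combining a pair of exact adjoint functors with a duality. That proof computes
the cohomology of a generalized Koszul complex by a spectral sequence, and
treats the two functors and the two adjunction morphisms by iterated cones. It
then constructs Grothendieck--Serre duality for dg-modules, which requires a
comparison with non-quasi-coherent dg-modules. Finally it shows, by a separate
argument, that finite generation is preserved.

Here there is no generalized Koszul complex, no spectral sequence and no
Grothendieck--Serre duality. We examine one functor and one adjunction
morphism, and a single exact sequence gives both exactness and finite
generation. On the other hand, \cite{MR2} also treats longer complexes and
singular base schemes with a dualizing complex; we do not reprove these
extensions.

\subsection{}

Our ingredients are classical. For $\cV=0$, section 2 is the correspondence of
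Bernstein, Gelfand and Gelfand \cite{BGG}, proved with the Koszul resolution of
the diagonal. The functor $\Phi$ below is a variant of the passage from
Clifford modules to matrix factorizations due to Buchweitz, Eisenbud and Herzog
\cite{BEH}. Clifford algebras also appear as Koszul duals of quadrics in
\cite{Ka}, \cite{Ku} and \cite[\S9.3]{Pr}. Since Isik \cite{Is} and Shipman
\cite{Sh} describe sheaves on a zero locus by matrix factorizations, the
existence of a Clifford model is to be expected from these works (note that
\cite{Is} itself relies on linear Koszul duality). What we add is that this
model can be reached directly, and that doing so proves the theorem of
\cite{MR1}. The proof uses no result from any of the papers mentioned in this
introduction.

\section{Generalities on dg-modules}

Throughout, $X$ is a noetherian scheme, all sheaves are quasi-coherent, and
$\otimes$ and $\sHom$ are taken over $\cO_X$ unless indicated otherwise.

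\subsection{Definitions}

Our dg-algebras and dg-modules are $\Gm$-equivariant, that is, bigraded:
$M=\bigoplus M^i_j$, with an $\cO_X$-linear differential of bidegree $(1,0)$.
We call $j$ the \emph{internal} degree. Signs depend only on the cohomological
degree $i$, written $|\cdot|$. Shifts are given by
$(M[n]\langle m\rangle)^i_j=M^{i+n}_{j-m}$. We say that $M$ is \emph{bounded
below} if, for some $n$, we have $M^i_j=0$ unless $i\geq -n$ and $j\geq -n$. We
say that $M$ is coherent, or a vector bundle, if the sum of all its components
is coherent, or locally free of finite rank, over $\cO_X$.

Given a dg-algebra, take the homotopy category of dg-modules whose cohomology
is locally finitely generated over the cohomology of the algebra, and invert
quasi-isomorphisms. The result is denoted $\Dfg(-)$; it is a full subcategory
of the derived category of all dg-modules. If we start only from those of these
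dg-modules which are bounded below, the result is denoted $\Dplus(-)$.

\subsection{Reminder on localization}\label{ss:localization}

We will use the following standard criterion (see \cite[I.3.3]{RD}). Let
$\cH'\subset\cH$ be full triangulated subcategories of a homotopy category of
dg-modules. Suppose that every $M$ in $\cH$ admits a quasi-isomorphism
$M'\to M$ with $M'$ in $\cH'$, or that every $M$ in $\cH$ admits a
quasi-isomorphism $M\to M'$ with $M'$ in $\cH'$. Then the inclusion becomes an
equivalence once quasi-isomorphisms are inverted.

\subsection{Nakayama's lemma}

\begin{lem}\label{lem:nakayama}
Let $A$ be a commutative noetherian ring with an internal grading, and let
$w\in A$ be homogeneous of positive degree. Let $N$ be a complex of graded
$A$-modules such that $N_j=0$ for $j\ll0$, and on which $w$ is injective. Then
$H(N)$ is zero, respectively finitely generated over $A$, if and only if
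$H(N/wN)$ is.
\end{lem}

\begin{proof}
Put $H=H(N)$. Omitting shifts, the sequence
$0\to N\xrightarrow{w}N\to N/wN\to0$ gives an exact sequence
\[
0\to H/wH\to H(N/wN)\to\ker(w:H\to H)\to0 .
\]
This proves ``only if''. Conversely, if $H(N/wN)$ is zero or finitely
generated, so is $H/wH$. Hence $H=H'+wH$ for a graded submodule $H'$ which is
zero, respectively finitely generated. Now $w$ is surjective on $H/H'$, whose
internal degrees are bounded below. Therefore $H=H'$.
\end{proof}

\section{The Clifford algebra}\label{sec:clifford}

This section replaces the dg-algebra $\cT$ by an algebra of finite rank. The
scheme $X$ is only assumed to be noetherian.

\subsection{Notation and definitions}

Fix a morphism $f:\cV\to\cW$ of locally free sheaves of finite rank. We assign
bidegrees as follows:
\[
\cV:\ (-1,2),\qquad \cW:\ (0,2),\qquad \cW^\vee:\ (1,-2).
\]
Let $\cA=\rS(\cW)$ be the symmetric algebra of $\cW$, and let
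$\Lambda=\Lambda(\cW^\vee)$ be the exterior algebra of $\cW^\vee$. Let
\[
\cT=\cT(f):=\Sym(\cV\xrightarrow{f}\cW)=\cA\otimes\Lambda(\cV),
\]
with the $\cA$-linear differential determined by $dv=f(v)$. Since $H(\cT)$ is
locally finitely generated as an $\cA$-module, local finite generation over
$H(\cT)$ and over $\cA$ are the same condition.

\begin{lem}\label{lem:truncation}
The functor $\Dplus(\cT)\to\Dfg(\cT)$ is an equivalence.
\end{lem}

\begin{proof}
If $M$ is in $\Dfg(\cT)$, then $H(M)$ is bounded below. As $\cT$ lives in
bidegrees with $i\leq0\leq j$, the sum $M'=\bigoplus_{j\geq-n}M_j$ is a
sub-dg-module of $M$, and the cohomological truncation $\tau_{\geq-n}M'$ is a
quotient dg-module of $M'$. For $n\gg0$ both arrows in
$M\leftarrow M'\to\tau_{\geq-n}M'$ are quasi-isomorphisms. Apply
\ref{ss:localization} twice.
\end{proof}

Let $\cC=\cC(f)$ be the bigraded $\cO_X$-algebra, with zero differential,
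generated by $\cV$ and $\cW^\vee$ subject to
\begin{equation}\label{eq:clifford}
v^2=0,\qquad\lambda^2=0,\qquad v\lambda+\lambda v=\lambda(f(v))
\qquad(v\in\cV,\ \lambda\in\cW^\vee).
\end{equation}
It is the Clifford algebra of the quadratic form
$v+\lambda\mapsto\lambda(f(v))$. The Clifford algebra of a free module has a
basis consisting of the strictly increasing products of elements of an ordered
basis \cite[\S9, no.~3]{Bo}. So multiplication is an isomorphism of sheaves
\begin{equation}\label{eq:pbw}
\Lambda(\cV)\otimes\Lambda\xrightarrow{\sim}\cC .
\end{equation}
In particular $\cC$ is a vector bundle, and a $\cC$-module is locally finitely
generated if and only if it is coherent.

\subsection{Two functors}

Let $w_1,\dots,w_r$ be a local basis of $\cW$, with dual basis
$\lambda_1,\dots,\lambda_r$. The element $\delta=\sum_a w_a\otimes\lambda_a$
does not depend on the basis. It is a global section of bidegree $(1,0)$ of the
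algebra $\cA\otimes\cC$, and \eqref{eq:clifford} gives
\begin{equation}\label{eq:delta}
\delta^2=0,\qquad \delta v+v\delta=f(v)\qquad(v\in\cV).
\end{equation}
For a $\cC$-dg-module $P$ we set
\[
\Phi(P):=\cA\otimes P,\qquad d=1\otimes d_P+\delta .
\]
The subalgebra $\cA\otimes\Lambda(\cV)$ of $\cA\otimes\cC$ acts on $\Phi(P)$.
As $d_P$ anticommutes with $\delta$ and with $\cV$, the relations
\eqref{eq:delta} say exactly that $\Phi(P)$ is a $\cT$-dg-module.

In particular $\cK:=\Phi(\cC)$ is a $(\cT,\cC)$-dg-bimodule, and
$\Phi=\cK\otimes_{\cC}(-)$. Hence $\Phi$ has the right adjoint
\[
\Psi(M):=\sHom_{\cT}(\cK,M)=\sHom(\Lambda,M).
\]
The second equality holds because, by \eqref{eq:pbw}, $\cK=\cT\otimes\Lambda$
as a bigraded $\cT$-module. The signs are the usual ones: for $t\in\cT$,
$k\in\cK$, $c\in\cC$ and $\phi\in\Psi(M)$,
\begin{gather*}
\phi(tk)=(-1)^{|t||\phi|}t\phi(k),\qquad
(c\phi)(k)=(-1)^{|c|(|\phi|+|k|)}\phi(kc),\\
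d\phi=d_M\circ\phi-(-1)^{|\phi|}\phi\circ d_{\cK}.
\end{gather*}
For $u\in\Lambda$ they give
\begin{equation}\label{eq:psi}
(\lambda\phi)(u)=(-1)^{|\phi|}\phi(\lambda u),\qquad
(d\phi)(u)=d_M(\phi(u))-\sum_a w_a\cdot(\lambda_a\phi)(u).
\end{equation}
The counit $\varepsilon_M:\Phi\Psi(M)\to M$ sends $s\otimes\phi$ to
$s\cdot\phi(1)$, for $s\in\cA$.

Both functors are compatible with the two shifts, with cones and with
homotopies. They preserve the property of being bounded below, since $\cA$ is
bounded below and $\Lambda$ has finite rank.

\subsection{Two regular sequences}

\begin{lem}\label{lem:detect}
Let $P$ be a $\cC$-dg-module with $P_j=0$ for $j\ll0$. Then $H(\Phi(P))$ is
zero, respectively locally finitely generated over $\cA$, if and only if $H(P)$
is zero, respectively coherent.
\end{lem}

\begin{proof}
We may assume that $X$ is affine and $\cW$ is free. Each $w_a$ is injective on
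the complex $\Phi(P)/(w_1,\dots,w_{a-1})\Phi(P)=P[w_a,\dots,w_r]$. The quotient
of $\Phi(P)$ by all the $w_a$ is the complex $P$, with $\cW$ acting by zero.
Apply Lemma \ref{lem:nakayama} $r$ times.
\end{proof}

\begin{lem}\label{lem:counit}
For every $\cT$-dg-module $M$, the counit $\varepsilon_M$ is a
quasi-isomorphism.
\end{lem}

\begin{proof}
Again we may assume that $\cW$ is free. Consider the commuting endomorphisms
$z_a=w_a\otimes1-1\otimes w_a$ of the complex $\cA\otimes M$. By
\eqref{eq:psi}, the differential of $\Phi\Psi(M)=\sHom(\Lambda,\cA\otimes M)$
is $d_M+\sum_a z_a\lambda_a$. So, up to signs, the cone of $\varepsilon_M$ is
the total complex of
\begin{equation}\label{eq:koszul}
0\to\Lambda^r\cW\otimes\cA\otimes M\to\cdots\to\cW\otimes\cA\otimes M
\to\cA\otimes M\to M\to0 ,
\end{equation}
the Koszul complex of $z_1,\dots,z_r$, augmented by the action map.

Write $\cA\otimes M=M[x_1,\dots,x_r]$, where $x_a=w_a\otimes1$. Then
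$z_a=x_a-w_a$, and the action map is evaluation at $x=w$. The substitution
$x_a\mapsto x_a+w_a$ turns \eqref{eq:koszul} into the Koszul complex of the
variables $x_1,\dots,x_r$, augmented by evaluation at $0$, which is exact. The
total complex of a finite exact sequence of complexes is acyclic.
\end{proof}

\subsection{Equivalence}

\begin{prop}\label{prop:clifford}
The functor $\Phi$ induces an equivalence of triangulated categories
$\Dplus(\cC)\xrightarrow{\sim}\Dfg(\cT)$ commuting with $\langle1\rangle$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:truncation} we may work on both sides with dg-modules which
are bounded below. By Lemma \ref{lem:detect}, $\Phi$ preserves and detects
local finite generation of cohomology and, taking cones, quasi-isomorphisms. By
Lemma \ref{lem:counit}, $\Phi\Psi$ preserves both; hence so does $\Psi$. Thus
$\Phi$ and $\Psi$ descend to the categories $\Dplus$, where the counit is
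invertible. The unit $\eta_P:P\to\Psi\Phi(P)$ satisfies
$\varepsilon_{\Phi(P)}\circ\Phi(\eta_P)=\mathrm{Id}$. So $\Phi(\eta_P)$ is a
quasi-isomorphism, and therefore $\eta_P$ is one too.
\end{proof}

\section{Algebraic duality}\label{sec:duality}

We now assume that $X$ is noetherian, separated and regular. Every
quasi-coherent sheaf on $X$ is the union of its coherent subsheaves, and every
coherent sheaf is a quotient of a vector bundle (\cite[II.Ex.5.15,
III.Ex.6.8]{AG}, applied to each connected component). Consequently:
\[
\begin{array}{c}
\text{if $Z\to H$ is surjective and $H$ is coherent, there is a morphism}\\
\text{$U\to Z$ from a vector bundle such that $U\to H$ is surjective.}
\end{array}\tag{$*$}
\]
The same then holds for graded $\cC$-modules: apply $(*)$ in each degree, and
replace $U$ by $\cC\otimes U$.

\subsection{Resolutions}

A $\cC$-dg-module $P$ is an ordinary complex in disguise. Indeed, put
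\[
P^{(h)}:=\bigoplus_{i+\lfloor j/2\rfloor=h}P^i_j .
\]
The generators of $\cC$ preserve $P^{(h)}$, and $d$ maps it to $P^{(h+1)}$.
After multiplying the action of the generators on $P^{(h)}$ by $(-1)^h$, they
commute with $d$. This identifies $\cC$-dg-modules with complexes of
$\cC$-modules graded by the internal degree.

Let $\Dlf(\cC)$ be the homotopy category of $\cC$-dg-modules which are vector
bundles, with quasi-isomorphisms inverted.

\begin{prop}\label{prop:resolution}
The functor $\Dlf(\cC)\to\Dplus(\cC)$ is an equivalence.
\end{prop}

\begin{proof}
Let $P$ be an object of $\Dplus(\cC)$. Viewed as a complex of graded
$\cC$-modules, it has coherent total cohomology, and there is an $a$ with
$P^{(h)}=0$ for $h\leq a$. By \ref{ss:localization}, it suffices to find a
quasi-isomorphism to $P$ from a bounded complex of graded $\cC$-modules which
are vector bundles. We recall the usual construction.

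First we build $L\to P$ by descending induction, starting from $L=0$. Suppose
that $L$ is defined in degrees $>h$, and that the cone $Q$ of $L\to P$ has no
cohomology in these degrees. By $(*)$ there is a graded $\cC$-module $L^{(h)}$
which is a vector bundle, and a map from it to the cocycles in
$Q^{(h)}=L^{(h+1)}\oplus P^{(h)}$ which is onto the coherent sheaf $H^h(Q)$.
The two components of this map, the first with its sign changed, extend the
differential of $L$ and the morphism to $P$. The new cone has no cohomology in
degrees $\geq h$. In the limit we get a quasi-isomorphism $L\to P$, with $L$
bounded above.

For $b\leq a$ let $N_b$ be the cokernel of $L^{(b-1)}\to L^{(b)}$. The
sequences $0\to N_{b-1}\to L^{(b)}\to N_b\to0$ are exact. So the open sets on
which $N_b$ is locally free grow as $b$ decreases, and they cover $X$ because
regular local rings have finite global dimension. Hence some $N_b$ is a vector
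bundle. Then $L\to P$ factors through the quasi-isomorphic quotient
$(N_b\to L^{(b+1)}\to\cdots)$ of $L$, which is the required complex.
\end{proof}

\subsection{Duality and regrading}\label{ss:dual}

Apply the definitions of section \ref{sec:clifford} to the morphism
$-f^\vee:\cW^\vee\to\cV^\vee$, and call the results $\cT'$, $\cC'$, $\Phi'$.
Thus $\cC'$ is generated by $\cW^\vee$ in bidegree $(-1,2)$ and $\cV$ in
bidegree $(1,-2)$, with
\begin{equation}\label{eq:clifford2}
v^2=0,\qquad\lambda^2=0,\qquad v\lambda+\lambda v=-\lambda(f(v)).
\end{equation}

Let $P$ be a $\cC$-dg-module which is a vector bundle. Its dual $P^\vee$ has
components $(P^\vee)^i_j=(P^{-i}_{-j})^\vee$, and carries the operators
\[
dg=-(-1)^{|g|}g\circ d,\qquad cg=(-1)^{|g|}g\circ c\qquad
(c\in\cV\text{ or }\cW^\vee).
\]
This is the usual dual dg-module over the graded opposite algebra of $\cC$.
Since $c(c'g)=-g\circ c'c$, that algebra has the relations
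\eqref{eq:clifford2}. Now move the component of bidegree $(i,j)$ of $P^\vee$ to
bidegree $(i+j,-j)$, keeping all the operators. Then $d$, $\lambda$ and $v$
have bidegrees $(1,0)$, $(-1,2)$ and $(1,-2)$, so we have obtained a
$\cC'$-dg-module $\DD(P)$. Explicitly,
\begin{equation}\label{eq:shift}
\DD(P)^i_j=(P^{-i-j}_j)^\vee,\qquad
\DD(P[n]\langle m\rangle)\cong\DD(P)[-n+m]\langle m\rangle .
\end{equation}

\begin{lem}\label{lem:dual}
The functor $\DD$ induces a contravariant equivalence of triangulated
categories $\Dlf(\cC)\xrightarrow{\sim}\Dlf(\cC')$.
\end{lem}

\begin{proof}
The regrading is invertible, and does not affect $[1]$, cones, homotopies or
acyclicity. Dualization is a contravariant dg-functor, and it is an equivalence
because $p\mapsto(g\mapsto(-1)^{|p||g|}g(p))$ is an isomorphism of dg-modules
$P\to P^{\vee\vee}$. It preserves acyclicity in both directions, since a
bounded acyclic complex of vector bundles is locally split.
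\end{proof}

\subsection{Equivalence}

Let $\cR=\Sym(\cW^\vee\xrightarrow{-f^\vee}\cV^\vee)$, with $\cW^\vee$ in
bidegree $(-1,-2)$ and $\cV^\vee$ in bidegree $(0,-2)$. This is $\cT'$ with the
opposite internal grading.

\begin{thm}\label{thm:algebraic}
There is a contravariant triangulated equivalence
$\kappa:\Dfg(\cT)\xrightarrow{\sim}\Dfg(\cR)$, with natural isomorphisms
$\kappa(M[n]\langle m\rangle)\cong\kappa(M)[-n+m]\langle-m\rangle$.
\end{thm}

\begin{proof}
Propositions \ref{prop:clifford} and \ref{prop:resolution}, applied to $f$ and
to $-f^\vee$, and Lemma \ref{lem:dual} give equivalences
\[
\Dfg(\cT)\ \xleftarrow{\ \Phi\ }\ \Dlf(\cC)\ \xrightarrow{\ \DD\ }\
\Dlf(\cC')\ \xrightarrow{\ \Phi'\ }\ \Dfg(\cT').
\]
The outer ones are covariant and commute with both shifts. The middle one is
contravariant and satisfies \eqref{eq:shift}. Finally, reversing the internal
grading identifies $\Dfg(\cT')$ with $\Dfg(\cR)$, and turns $\langle m\rangle$
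into $\langle-m\rangle$.
\end{proof}

\section{Linear Koszul duality}

It remains to read Theorem \ref{thm:algebraic} geometrically.

\subsection{Intersections of vector bundles}

Let $F_1,F_2$ be subbundles of a vector bundle $E$ on $X$, and write
$\cF_1,\cF_2,\cE$ for their sheaves of sections. We take
\[
\cV=\cF_1^\perp,\qquad\cW=\cF_2^\vee,\qquad
f:\cF_1^\perp\hookrightarrow\cE^\vee\twoheadrightarrow\cF_2^\vee .
\]
The Koszul complex $\Sym(\cF_1^\perp\to\cE^\vee)$ is a flat resolution of the
algebra of functions on $F_1$ over that of $E$. Its restriction to $F_2$ is
$\cT$, which is therefore the dg-algebra of functions on $F_1\,\rcap_E\,F_2$.
In the same way, resolving $F_2^\perp$ and restricting to $F_1^\perp$ gives
$\cR=\Sym(\cF_2\to\cE/\cF_1)$, after a change of sign on $\cF_2$. The internal
gradings correspond to the action of $\Gm$ with weight $-2$ on the fibers of
$E$, and to the dual action on $E^*$. The categories of equivariant coherent
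dg-sheaves are, by definition \cite[\S4.2]{MR1},
\[
\Dc_{\Gm}(F_1\,\rcap_E\,F_2)=\Dfg(\cT),\qquad
\Dc_{\Gm}(F_1^\perp\,\rcap_{E^*}\,F_2^\perp)=\Dfg(\cR).
\]
Here $\cC$ is the Clifford algebra of the form $(\xi,x)\mapsto\xi(x)$ on
$F_1^\perp\oplus F_2$.

\subsection{Linear Koszul duality}

For this choice of $f$, Theorem \ref{thm:algebraic} becomes
\cite[Theorem 4.2.1]{MR1}.

\begin{thm}\label{thm:main}
Let $X$ be a noetherian, separated, regular scheme, and let $F_1,F_2$ be
subbundles of a vector bundle $E$ on $X$. There is a contravariant triangulated
equivalence
\[
\kappa:\Dc_{\Gm}(F_1\,\rcap_E\,F_2)\ \xrightarrow{\sim}\
\Dc_{\Gm}(F_1^\perp\,\rcap_{E^*}\,F_2^\perp),
\]
with natural isomorphisms
$\kappa(M[n]\langle m\rangle)\cong\kappa(M)[-n+m]\langle-m\rangle$.
\end{thm}

\begin{remark}
In the arXiv text of \cite{MR1} the last shift is printed as
$\langle m\rangle$. By \eqref{eq:shift}, that formula holds if internal degrees
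on the dual side are counted with the opposite sign, that is, for $\cT'$. For
$\cR$ it is a misprint, and \cite[Theorem 1.7.1]{MR2} has $\langle-m\rangle$.

Indeed, let $X$ be the spectrum of a field $\Bbbk$ and let $F_1=F_2=E$ be a
line, so that $\cT=\Bbbk[w]$. With the printed sign, the powers of $w$ would
give non-zero morphisms $N\to N[2s]\langle2s\rangle$ for all $s\geq0$, where
$N=\kappa(\cT)$. But $H(N)$ is finite-dimensional, say in internal degrees
$\leq b$. Taking the part of internal degree $\leq b$ is an exact subfunctor of
the identity on $\cR$-dg-modules. So such a morphism factors through
$(N[2s]\langle2s\rangle)_{\leq b}$, which is acyclic for $s\gg0$.
\end{remark}

\subsection{Equivariant version}

Suppose moreover that $X$ is a scheme over a field, that an algebraic group $G$
acts on $X$, and that $E,F_1,F_2$ are $G$-equivariant. Algebraic groups are
understood to be affine.\footnote{Affineness is only used to know that
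equivariant coherent sheaves are quotients of equivariant vector bundles. The
proof applies to any action with this property, which is also needed to make
the resolutions of \cite[\S3.1]{MR1} equivariant.} The categories
$\Dc_{G\times\Gm}$ are defined as above, using $G$-equivariant dg-modules.

\begin{thm}
There is a contravariant triangulated equivalence
\[
\kappa:\Dc_{G\times\Gm}(F_1\,\rcap_E\,F_2)\ \xrightarrow{\sim}\
\Dc_{G\times\Gm}(F_1^\perp\,\rcap_{E^*}\,F_2^\perp),
\]
with natural isomorphisms
$\kappa(M[n]\langle m\rangle)\cong\kappa(M)[-n+m]\langle-m\rangle$.
\end{thm}

\begin{proof}
The algebra $\cC$ is equivariant and $\delta$ is invariant. So the truncations,
the functors $\Phi,\Psi,\DD$, and the adjunction and biduality morphisms are
defined for equivariant dg-modules. Acyclicity, finite generation and local
freeness are tested after forgetting $G$. The only choices were made through
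$(*)$, which holds equivariantly for two reasons. First, an equivariant
quasi-coherent sheaf is the union of its equivariant coherent subsheaves
\cite[15.4]{LMB}. Second, by Thomason's theorem (\cite{Th}; see
\cite[Theorem 2.1]{To}), if an affine algebraic group over a field acts on a
normal noetherian scheme with an ample family of line bundles, then every
equivariant coherent sheaf is a quotient of an equivariant vector bundle. A
noetherian, separated, regular scheme has such a family (see \cite[\S2]{To}).
\end{proof}

\subsection{Comparison with the original functor}

Although the theorems do not require it, let us check that $\kappa$ is
isomorphic to the functor constructed in \cite{MR1}. It suffices to do so,
naturally in $P$, on the objects $N=\Phi(P)$ with $P$ in $\Dlf(\cC)$.

In each internal degree, $N$ and $\Psi(N)$ are bounded complexes of vector
bundles. So the formulas of \ref{ss:dual} apply to $\Psi(N)$, and the dual
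$\DD\Psi(N)\to\DD(P)$ of the unit is a quasi-isomorphism. The internal degrees
of both sides are bounded below, so by Lemma \ref{lem:detect} it remains a
quasi-isomorphism after applying $\Phi'$. Hence $\kappa(N)$ is represented by
\[
\rS(\cV^\vee)\otimes\Psi(N)^\vee=\rS(\cV^\vee)\otimes\Lambda\otimes N^\vee
=\cR\otimes N^\vee ,
\]
with $(N^\vee)^i_j$ placed in bidegree $(i+j,j)$. Here
$u\otimes g\in\Lambda\otimes N^\vee$ is the linear form
$\phi\mapsto(-1)^{|u|(|g|+|\phi|)}g(\phi(u))$ on $\Psi(N)$.

In $\cC$ we have $vu-(-1)^{|u|}uv=\iota_{f(v)}u$ for $u\in\Lambda$, where
$\iota$ denotes contraction. So
$(v\phi)(u)=v\phi(u)-(-1)^{|\phi|}\phi(\iota_{f(v)}u)$. Transposing this
formula and \eqref{eq:psi}, we find that $\lambda$, $v$ and $d$ act on
$\Lambda\otimes N^\vee$ by
\[
\lambda\otimes1,\qquad 1\otimes v-\iota_{f(v)}\otimes1,\qquad
1\otimes d_{N^\vee}+\sum_a\lambda_a\otimes w_a ,
\]
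with the Koszul sign rule. If $(v_b)$ and $(v_b^*)$ are dual local bases of
$\cV$ and $\cV^\vee$, then $d_{\cR}=-\sum_b v_b^*\iota_{f(v_b)}$. Thus the
differential of $\cR\otimes N^\vee$ is
\[
d_{\cR}\otimes1+1\otimes d_{N^\vee}+\sum_b v_b^*\otimes v_b
+\sum_a\lambda_a\otimes w_a .
\]
This is the dg-module $\mathscr{B}(N)$ of \cite[\S2.4]{MR1}, regraded as in
\cite[\S3.5]{MR1}. As the components of $N$ are locally free, it is the image
of $N$ under the equivalence defined there.

\end{document}
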